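\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\per}{per}

\title[Inverse determinants and permanent estimators]
{Inverse determinants of Gaussian matrices and permanent estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rudelson and Zeitouni on the
Barvinok--Godsil-Gutman estimator for the permanent of a broadly
connected graph. In place of singular value estimates and concentration
of measure, we apply H\"older's inequality to an exact formula for the
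mean of a regularized inverse determinant. The argument also lowers the
multiplicative error from $\exp(C\sqrt{n\log n})$ to $n^{C}$, which is
optimal apart from the value of $C$.
\end{abstract}

\maketitle

\section{Introduction}

The permanent of a square matrix $A=(a_{i,j})$ of size $n$ is the sum
\[
 \per(A)=\sum_{\pi}\prod_{i=1}^n a_{i,\pi(i)}
\]
over the permutations $\pi$ of $[n]=\{1,\ldots,n\}$. For the adjacency
matrix of a bipartite graph it counts perfect matchings. Its exact
computation is $\#P$-hard \cite{Val}, but for non-negative matrices a
Markov chain algorithm approximates it in polynomial time \cite{JSV}.

A much simpler procedure needs only one determinant. Let $G=(g_{i,j})$
have independent standard normal entries, and let $A_{1/2}\odot G$ be the
matrix with entries $\sqrt{a_{i,j}}\,g_{i,j}$. Expanding the determinant
shows that
\begin{equation}\label{eq:unbiased}
 \E \det{}^2(A_{1/2}\odot G)=\per(A).
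\end{equation}
This estimator was introduced by Godsil and Gutman \cite{GG} with random
signs, and by Barvinok \cite{Bar} with Gaussian variables. We study its
logarithmic error
\[
 Z(A)=\log\frac{\det^2(A_{1/2}\odot G)}{\per(A)} .
\]
Throughout, $n\ge2$, and $A$ is non-negative with $\per(A)>0$, so that
$Z(A)$ is defined.

Barvinok proved that $|Z(A)|=O(n)$ with high probability. For matrices
with entries in a fixed interval $[\alpha,\beta]\subset(0,\infty)$, the
bound was lowered to $o(n)$ by Friedland, Rider and Zeitouni \cite{FRZ},
and to $O(n^{2/3}\log n)$ by Costello and Vu \cite{CV}. Rudelson and
Zeitouni \cite{RZ} obtained $O(\sqrt{n\log n})$ for all \emph{broadly
connected} graphs, a class of dense expanding graphs described in
Definition \ref{def:broad}. They bound the smallest and the intermediate
singular values of $A_{1/2}\odot G$ by net arguments, and then apply
Gaussian concentration to a determinant truncated at several scales.
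Hafnians were treated in a similar spirit in \cite{RSZ}. Recently, Han
and Song \cite{HS} combined a fourth moment bound with resampling of rows
to show that $\E|Z(A)|=o(n)$ for doubly stochastic matrices whose largest
entry tends to zero. Their result allows many non-Gaussian entry laws,
but this rate does not recover the bounds of \cite{RZ}.

The purpose of this paper is to prove the permanent estimates of
\cite{RZ} by a short direct computation. The computation gives more than
is needed.

\begin{theorem}\label{th:graph}
There is a constant $C=C(\delta,\kappa)$ such that the adjacency matrix
$A$ of any $(\delta,\kappa)$-broadly connected $n\times n$ bipartite
graph satisfies
\[
 \P\big(|Z(A)|>C\log n+4\tau\big)\le e^{-\tau}
 \qquad\text{for all }\tau\ge0 .
\]
\end{theorem}

The main theorem of Rudelson and Zeitouni follows at once.

\begin{corollary}[{\cite[Theorem 1.1]{RZ}}]\label{cor:graph}
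Let $A$ be as in Theorem \ref{th:graph}, and put $W=A_{1/2}\odot G$.
There are $C,C',c>0$, depending only on $\delta,\kappa$, such that for
all $\tau\ge1$
\begin{multline}\label{eq:RZ1}
 \P\Big(\big|\log\det{}^2(W)-\E\log\det{}^2(W)\big|
   >C(\tau n\log n)^{1/3}\Big)\\
 \le \exp(-\tau)+\exp(-c\sqrt n/\log n),
\end{multline}
and
\begin{equation}\label{eq:RZ2}
 \E\log\det{}^2(W)\le\log\per(A)\le\E\log\det{}^2(W)+C'\sqrt{n\log n}.
\end{equation}
\end{corollary}

It was remarked in \cite{RZ} that the scale $\sqrt{n\log n}$ was probably
not the right one. The scale $\log n$ of Theorem \ref{th:graph} cannot be
lowered. Indeed, for the complete bipartite graph, $\det^2(G)$ is
distributed as a product of independent variables
$\chi_1^2,\ldots,\chi_n^2$, whence $\E Z(A)=-\log n+O(1)$.

Theorem \ref{th:graph} is a special case of the following statement about
weighted graphs.

\begin{theorem}\label{th:matrix}
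Let $0<r\le1\le b$. Let $A$ be an $n\times n$ matrix with entries in
$[0,b/n]$, whose row and column sums are at most $1$. Suppose that
$a_{i,j}\ge r/n$ for every edge $(i,j)$ of some $(\delta,\kappa)$-broadly
connected graph. Then, with $C=C(\delta,\kappa,r)$,
\[
 \P\big(|Z(A)|>Cb\log n+4\tau\big)\le e^{-\tau}
 \qquad\text{for all }\tau\ge0 .
\]
\end{theorem}

\begin{corollary}\label{cor:matrix}
For $A$ as in Theorem \ref{th:matrix} there is $C=C(\delta,\kappa,r)$
such that $0\le-\E Z(A)\le Cb\log n$ and, for all $\tau\ge1$,
\[
 \P\Big(|Z(A)-\E Z(A)|>C(\tau bn\log n)^{1/3}\Big)
 \le e^{-\tau}+e^{-\sqrt{bn\log n}} .
\]
\end{corollary}

This contains the second main result of Rudelson and Zeitouni
\cite[Theorem 1.4]{RZ}. There $b\le n$, the bound on $-\E Z(A)$ is
$C\sqrt{bn}\log^{c'}n$, and the last term is $\exp(-C\log^4n)$. (Their
hypotheses force $b\ge r$, so the normalization $r\le1\le b$ affects only
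the constants.) The singular value bounds of \cite{RZ} are of independent
interest; we neither use nor reprove them.

Here is the idea. By \eqref{eq:unbiased} and Markov's inequality, the
estimator is rarely much too large. To show that it is rarely much too
small, we bound a negative moment. The mean of
$\det(W^TW+\e I)^{-1/2}$ is an explicit integral over $\R^n$. For a
doubly stochastic variance matrix with entries at most $1/d$, H\"older's
inequality bounds this integral by a power of a radial integral over
$\R^d$. The outcome agrees, up to a factor $n^{O(n/d)}$, with Br\'egman's
upper bound for the permanent. Broad connectedness serves only to scale
$A$ to such a matrix.

The individual tools are known. Writing an inverse determinant as a
Gaussian integral is classical. The form of H\"older's inequality that we
need is due to Finner \cite{Fin}, and it was used by Lubetzky and Zhao
\cite{LZ} to compare regular graphs with complete bipartite ones. The
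extension of Br\'egman's bound by convexity can be found in \cite{BLSY}.
Scaling was brought to permanent approximation in \cite{LSW}, and bounds
on the scaled entries under other density or expansion assumptions appear
in \cite{HL,RSZ}. The contribution of this paper is the use of these
tools to bound the inverse determinant.

Section \ref{sec:def} states two results on doubly stochastic matrices,
which are proved in Sections \ref{sec:inverse} and \ref{sec:tail}.
Section \ref{sec:scaling} deals with scaling. The statements of this
introduction are deduced in Section \ref{sec:app}.

\section{Definitions and results}\label{sec:def}

We write $|v|$ for the Euclidean norm of $v\in\R^n$, and $v_S\in\R^S$ for
its restriction to $S\subset[n]$. The two sides of a bipartite graph are
identified with the rows $i$ and the columns $j$ of a matrix. Which side
is which does not matter, since $Z(A)$ and $Z(A^T)$ have the same law.

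\begin{definition}[\cite{RZ}]\label{def:broad}
Let $0<\kappa<\delta/2$. An $n\times n$ bipartite graph is
\emph{$(\delta,\kappa)$-broadly connected} if
\begin{enumerate}
 \item every row and every column has at least $\delta n$ neighbors;
 \item for each set $J$ of columns, at least $\min((1+\kappa)|J|,n)$ rows
 have $\lfloor\delta|J|/2\rfloor$ or more neighbors in $J$.
\end{enumerate}
\end{definition}

Necessarily $\delta\le1$. For $n\ge2/\delta^2$ such a graph satisfies
Hall's condition, by (1) when $|J|\le\delta n$ and by (2) otherwise. So
the standing assumption $\per(A)>0$ is then automatic.

The next two theorems require no connectedness. In both of them,
$d\in[n]$, $B$ is a doubly stochastic $n\times n$ matrix with all entries
at most $1/d$, and $W=B_{1/2}\odot G$.

\begin{theorem}\label{th:inverse}
For every $0<\e\le1$,
\[
 \E\det(W^TW+\e I)^{-1/2}
 \le e^{n/2}\Big(\sqrt d\,\big(2+\log(1/\e)\big)\Big)^{n/d}.
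\]
\end{theorem}

\begin{theorem}\label{th:stochastic}
For every $\tau\ge0$,
\[
 \P\Big(|Z(B)|>32\,\frac nd\log n+4\tau\Big)\le e^{-\tau}.
\]
\end{theorem}

Apart from textbook facts, we quote two results.

\smallskip\noindent
\emph{Br\'egman's theorem} \cite{Bre}; see \cite{Sch} for a short proof.
An $n\times n$ matrix of zeros and ones with $d$ ones in each row has
permanent at most $(d!)^{n/d}$.

\smallskip\noindent
\emph{Sinkhorn's theorem} \cite{Sin}. If all entries of a square matrix
$A$ are positive, then $(x_ia_{i,j}y_j)$ is doubly stochastic for some
positive numbers $x_i,y_j$.

\section{The inverse determinant}\label{sec:inverse}

We begin with Finner's inequality and include its proof.

\begin{lemma}[\cite{Fin}]\label{l:finner}
Let the weights $\theta_S\ge0$, $S\subset[n]$, satisfy
$\sum_{S\ni j}\theta_S=1$ for each $j\in[n]$. Then for measurable
functions $f_S:\R^S\to[0,\infty)$,
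\[
 \int_{\R^n}\prod_S f_S(v_S)^{\theta_S}\,dv
 \le\prod_S\Big(\int_{\R^S}f_S\Big)^{\theta_S}.
\]
\end{lemma}

\begin{proof}
Integrate in $v_1$ first. Only the factors with $S\ni1$ depend on $v_1$,
and their exponents add up to $1$. By H\"older's inequality, the integral
in $v_1$ is at most the same product with each of these $f_S$ replaced by
$\int f_S\,dv_1$. Repeat with $v_2,\ldots,v_n$.
\end{proof}

The rows of $B$ lie in the polytope $\{p\in[0,1/d]^n:\sum_jp_j=1\}$. If
one coordinate of a point of this polytope lies in $(0,1/d)$, then so
does another, and the point is not a vertex. Hence the vertices are the
vectors $\mathbf 1_S/d$ with $|S|=d$, and we can write
\begin{equation}\label{eq:convex}
 (b_{i,j})_{j=1}^n=\sum_{|S|=d}\lambda_{i,S}\,\frac{\mathbf 1_S}{d},
 \qquad \lambda_{i,S}\ge0,\quad \sum_{|S|=d}\lambda_{i,S}=1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:inverse}]
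We start from the Gaussian integral
\[
 \det(W^TW+\e I)^{-1/2}
 =(2\pi)^{-n/2}\int_{\R^n}e^{-\e|v|^2/2}\,e^{-|Wv|^2/2}\,dv .
\]
For fixed $v$, the coordinates of $Wv$ are independent centered normal
variables with variances $\sum_jb_{i,j}v_j^2$. Since
$\E e^{-\sigma^2g^2/2}=(1+\sigma^2)^{-1/2}$ for a standard normal $g$,
\begin{multline}\label{eq:formula}
 \E\det(W^TW+\e I)^{-1/2}\\
 =(2\pi)^{-n/2}\int_{\R^n}e^{-\e|v|^2/2}
  \prod_{i=1}^n\Big(1+\sum_{j=1}^nb_{i,j}v_j^2\Big)^{-1/2}dv .
\end{multline}

For $|S|=d$ put $\theta_S=\frac1d\sum_i\lambda_{i,S}$. Then
\[
 \sum_{S\ni j}\theta_S=\sum_ib_{i,j}=1,\qquad
 \sum_S\theta_S=\frac nd,\qquad
 \sum_S\theta_S|v_S|^2=|v|^2 .
\]
By \eqref{eq:convex} and the arithmetic--geometric mean inequality,
\[
 1+\sum_jb_{i,j}v_j^2=\sum_S\lambda_{i,S}\Big(1+\frac{|v_S|^2}d\Big)
 \ge\prod_S\Big(1+\frac{|v_S|^2}d\Big)^{\lambda_{i,S}}.
\]
The integrand in \eqref{eq:formula} is therefore at most
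$\prod_Sf(v_S)^{\theta_S}$, where
\[
 f(u)=e^{-\e|u|^2/2}\big(1+|u|^2/d\big)^{-d/2},\qquad u\in\R^d .
\]
By Lemma \ref{l:finner}, the quantity \eqref{eq:formula} is at most
$\Phi^{n/d}$, with $\Phi=(2\pi)^{-d/2}\int_{\R^d}f$.

In polar coordinates, with $s=|u|^2/d$,
\[
 \Phi=\frac{(d/2)^{d/2}}{\Gamma(d/2)}
 \int_0^\infty e^{-\e ds/2}\Big(\frac s{1+s}\Big)^{d/2}\frac{ds}s .
\]
Stirling's bound $\Gamma(x)\ge\sqrt{2\pi}\,x^{x-1/2}e^{-x}$ shows that
the factor in front is at most $e^{d/2}\sqrt d/2$. The integrand is at
most $s^{-1/2}$ on $(0,1]$, at most $1/s$ on $[1,1/\e]$, and at most
$\e e^{-\e s/2}$ on $[1/\e,\infty)$. So the integral is at most
$4+\log(1/\e)$, and $\Phi\le e^{d/2}\sqrt d\,(2+\log(1/\e))$.
\end{proof}

\section{The lower tail of the determinant}\label{sec:tail}

The bound of Theorem \ref{th:inverse} depends on $\e$ only through its
logarithm. We may thus take $\e$ exponentially small, and then a crude
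estimate removes the regularization.

\begin{proof}[Proof of Theorem \ref{th:stochastic}]
Set $L=(n/d)\log n$, and note that $L\ge\log2$. We first show that
\begin{equation}\label{eq:lower}
 \P\big(\det{}^2(W)\le e^{-n-t}\big)\le e^{6L-t/4}
 \qquad\text{for all }t\ge0 .
\end{equation}
The polynomial $\e\mapsto\det(W^TW+\e I)$ has non-negative coefficients,
so for $0<\e\le1$
\[
 \det(W^TW+\e I)\le\det{}^2(W)+\e\det(W^TW+I).
\]
The columns $W_j$ of $W$ are independent and $\E|W_j|^2=1$. Hence
Hadamard's inequality gives
\[
 \E\det(W^TW+I)\le\E\prod_j(1+|W_j|^2)=2^n .
\]
Let $a=e^{-n-t}$ and $\e=a^2$. If $\det^2(W)\le a$, then either
$\det(W^TW+I)\ge1/a$ or $\det(W^TW+\e I)\le2a$. Applying Markov's
inequality to both events, with Theorem \ref{th:inverse} for the second,
we get
\[
 \P\big(\det{}^2(W)\le a\big)
 \le e^{-t}+\sqrt2\,e^{-t/2}\big(\sqrt d\,(2+2n+2t)\big)^{n/d}.
\]
Now $\sqrt d\,(2+2n+2t)\le8n^{3/2}\big(1+t/(4n)\big)\le
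n^{9/2}e^{t/(4n)}$. The right side above is thus at most
$(1+\sqrt2)\,e^{9L/2-t/4}$, and \eqref{eq:lower} follows.

Next, the permanent is linear in each row. By \eqref{eq:convex},
Br\'egman's theorem and the bound $d!\le ed\,(d/e)^d$,
\begin{equation}\label{eq:per}
 \per(B)\le d^{-n}(d!)^{n/d}\le e^{-n}(ed)^{n/d}\le e^{-n+3L}.
\end{equation}
Put $s=32L+4\tau$. From \eqref{eq:per} and \eqref{eq:lower} with
$t=s-3L$,
\[
 \P(Z(B)<-s)\le e^{6L-(s-3L)/4}\le e^{-\tau}/2 .
\]
Finally, $\E e^{Z(B)}=1$ by \eqref{eq:unbiased}, so
$\P(Z(B)>s)\le e^{-s}\le e^{-\tau}/2$.
\end{proof}

\section{Doubly stochastic scaling}\label{sec:scaling}

The following deterministic lemma is where broad connectedness enters
the estimates. Set
\[
 M=\frac{16}{\kappa\delta},\qquad K=(M^2/r)^{M+1}.
\]

\begin{lemma}\label{l:scaling}
Let $A$ be as in Theorem \ref{th:matrix}, with $n\ge M$. If the numbers
$x_i,y_j>0$ make $B=(x_ia_{i,j}y_j)$ doubly stochastic, then
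$x_iy_j\le K$ for all $i,j$.
\end{lemma}

\begin{proof}
Order the rows and columns so that $x_1\le\dots\le x_n$ and
$y_1\ge\dots\ge y_n$. We have to bound $x_ny_1$. Let
$h=\lfloor\kappa\delta n/8\rfloor$, so that $h\ge n/M$. We claim that
\begin{align}
 x_{k+h}\,y_k&\ge1/M &&\text{for }1\le k\le n-h,\label{eq:below}\\
 x_{\min(k+2h,n)}\,y_k&\le M/r &&\text{for }1\le k\le n.\label{eq:above}
\end{align}

The first $k+h$ rows of $B$ have total sum $k+h$, of which at most $k$
lies in the first $k$ columns. Hence
\[
 h\le\sum_{i\le k+h}\ \sum_{j>k}x_ia_{i,j}y_j\le n\,x_{k+h}\,y_k ,
\]
which gives \eqref{eq:below}.

For \eqref{eq:above}, put $l=\min(k+2h,n)$, and call an edge $(i,j)$ of
the graph \emph{good} if $i\ge l$ and $j\le k$. A good edge has
$b_{i,j}\ge x_ly_kr/n$. It is enough to find $h$ good edges in a single
row or column, for then $1\ge h\,x_ly_kr/n$. If $k\le\delta n/4$, then
$l\le\delta n/2$, so by Definition \ref{def:broad}(1) column $k$ contains
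at least $\delta n/2\ge h$ good edges. If $k>\delta n/4$, apply
Definition \ref{def:broad}(2) to $J=[k]$. Since $\kappa k\ge2h$, at least
$l$ rows have $\lfloor\delta k/2\rfloor\ge h$ or more neighbors in $J$.
One of these rows has index $i\ge l$, and it contains $h$ good edges.

Whenever $k+2h\le n$, the two claims give
\[
 \frac{y_k}{y_{k+h}}=\frac{x_{k+2h}\,y_k}{x_{k+2h}\,y_{k+h}}
 \le\frac{M^2}r .
\]
Start at $k=1$ and increase $k$ by $h$ until $k+2h>n$. This takes at most
$n/h\le M$ steps, and for the final $k$ inequality \eqref{eq:above} reads
$x_ny_k\le M/r$. Thus $x_ny_1\le(M^2/r)^M\,M/r\le K$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Permanent estimates}

Multiplying a row or a column of $A$ by a positive number multiplies
$\det^2(A_{1/2}\odot G)$ and $\per(A)$ by that same number. So $Z(A)$ is
unchanged by scaling.

\begin{proof}[Proof of Theorems \ref{th:matrix} and \ref{th:graph}]
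Suppose first that all entries of $A$ are positive, and let $B$ be the
doubly stochastic matrix given by Sinkhorn's theorem. The entries of $B$
are at most $Kb/n$. This follows from Lemma \ref{l:scaling} if $n\ge M$,
and from $Kb/n\ge1$ otherwise. Theorem \ref{th:stochastic} therefore
applies with $d=\max(1,\lfloor n/(Kb)\rfloor)$, for which $n/d\le2Kb$.
As $Z(A)=Z(B)$, we obtain Theorem \ref{th:matrix} with $C=64K$.

For general $A$ and $0<\eta<1$, the positive matrix $A^{(\eta)}$ with
entries $(1-\eta)a_{i,j}+\eta/n$ satisfies the same hypotheses, because
$r\le1\le b$. As $\eta\to0$ we have $Z(A^{(\eta)})\to Z(A)$ for every
value of $G$, and the bound passes to the limit by Fatou's lemma.

Theorem \ref{th:graph} is the case $r=b=1$, applied to $A/n$.
\end{proof}

\subsection{Concentration around the mean}

Write $Z=Z(A)$. Integrating the tail bound of Theorem \ref{th:matrix}
gives $\E|Z|\le Cb\log n+4$, while $\E Z\le\log\E e^Z=0$ by Jensen's
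inequality. Hence, with $C_1=C_1(\delta,\kappa,r)$,
\begin{gather}
 0\le-\E Z\le C_1b\log n,\label{eq:mean}\\
 \P\big(|Z-\E Z|>C_1b\log n+4\sigma\big)\le e^{-\sigma}
 \qquad\text{for all }\sigma\ge0.\label{eq:dev}
\end{gather}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
Here $b=1$, and \eqref{eq:mean} implies \eqref{eq:RZ2}. In
\eqref{eq:dev} take $\sigma=(\tau n\log n)^{1/3}$. Since
$\sigma\ge\log n$,
\[
 \P\big(|Z-\E Z|>(C_1+4)\,\sigma\big)\le e^{-\sigma}.
\]
Since $\sigma\ge\min(\tau,\sqrt{n\log n})$, this gives \eqref{eq:RZ1}
with $c=1/2$.
\end{proof}

The last display also implies the refined form of \eqref{eq:RZ1} in
\cite[Theorem 7.1]{RZ}.

To cover large $b$ in Corollary \ref{cor:matrix} we add a standard
martingale estimate. Such row-by-row arguments go back to \cite{Bar}, and
a version for general entry laws appears in \cite{HS}.

\begin{lemma}\label{l:rows}
Let $A$ be as in Theorem \ref{th:matrix}. With an absolute constant
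$C_2$, for all $\sigma\ge1$,
\[
 \P\big(|Z-\E Z|>C_2(\sqrt{n\sigma}+\sigma)\big)\le e^{-\sigma}.
\]
\end{lemma}

\begin{proof}
We already know that $Z$ is integrable. Let $\E_i$ denote expectation
over the $i$-th row of $G$, and let $\mathcal F_i$ be generated by the
first $i$ rows. Given all rows but the $i$-th, the determinant is a
centered normal variable, almost surely non-degenerate. So the
conditional law of $Z-\E_iZ$ is that of $\xi=\log g^2-\E\log g^2$, where
$g$ is standard normal. This variable is centered, and
$\E e^{\lambda\xi}<\infty$ for $\lambda>-1/2$. Thus
$\E e^{\lambda\xi}\le e^{C_0\lambda^2}$ for $|\lambda|\le1/4$, with an
absolute constant $C_0$.

We have $Z-\E Z=\sum_i\Delta_i$, where
$\Delta_i=\E[Z-\E_iZ\mid\mathcal F_i]$. By Jensen's inequality,
$\E[e^{\lambda\Delta_i}\mid\mathcal F_{i-1}]\le\E e^{\lambda\xi}$, and so
$\E e^{\lambda(Z-\E Z)}\le e^{C_0n\lambda^2}$ for $|\lambda|\le1/4$. With
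$\lambda=\min(1/4,\sqrt{\sigma/n})$, Markov's inequality gives
\[
 \P\big(|Z-\E Z|>(C_0+2)\sigma/\lambda\big)\le2e^{-2\sigma}
 \le e^{-\sigma}.
\]
It remains to note that $\sigma/\lambda=\max(4\sigma,\sqrt{n\sigma})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matrix}]
The first assertion is \eqref{eq:mean}. For the second, let
$\sigma=\min(\tau,\sqrt{bn\log n})\ge1$. Using the better of
\eqref{eq:dev} and Lemma \ref{l:rows}, we see that with probability at
least $1-e^{-\sigma}$,
\[
 |Z-\E Z|\le C\big(\min(b\log n,\sqrt{n\sigma})+\sigma\big).
\]
The minimum is at most
$(b\log n)^{1/3}(\sqrt{n\sigma})^{2/3}=(\sigma bn\log n)^{1/3}$. The term
$\sigma$ obeys the same bound, because $\sigma^2\le bn\log n$. Since
$\sigma\le\tau$, the proof is complete.
\end{proof}

\end{document}
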